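# Light cone sum rules for the strong decays of the Ω(2012) decuplet: closed form, stable continuum subtraction and leading radiative correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form light cone sum rules for all twelve couplings of the $J^P=\frac32^-$ decuplet to an octet baryon and a pseudoscalar meson. The existing sum rule is shown to depend on the choice of Lorentz basis, and its continuum subtraction to be an unbounded functional of the distribution amplitudes. We remove both defects. The tree-level result contains the lowest three-quark operators with their Wandzura–Wilczek contributions of every twist. The leading-twist term starts at $O(\alpha_s)$, and we calculate it for arbitrary distribution amplitudes. With lattice input, the widths are between one half and three quarters of the earlier sum rule values.

## I. Introduction

The $\Omega(2012)$ hyperon was found by Belle in the $\Xi\bar K$ channels [1] and has since been confirmed by ALICE [2]. Belle has also measured $\mathcal B(\Xi\pi\bar K)/\mathcal B(\Xi\bar K)=0.99\pm0.26\pm0.06$ [3]. With the total width $6.3\pm2.0$ MeV quoted in the review [4], and assuming no other modes, this gives $\Gamma(\Xi\bar K)=3.2\pm1.1$ MeV. Most analyses favor $J^P=\frac32^-$ [4,5].

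The widths of its decuplet partners were estimated from flavor $SU(3)$ in [6]. Aliev, Bilmis and Savci [7] calculated seven of the couplings with tree-level light cone sum rules (LCSR), using octet baryon distribution amplitudes (DAs) and the method of [8]. To our knowledge this is still the only QCD calculation of these couplings. The related LCSR for $N\to\Delta$ form factors [9] are also of tree-level accuracy.

The present work improves on [7] in four respects.

1. The amplitude used in [7] depends on a basis convention. We replace it by the helicity-zero amplitude and obtain its tree-level expansion explicitly.
2. We calculate the $O(\alpha_s)$ leading-twist term of this amplitude.
3. We give the double spectral density in closed form. With it we prove that the duality region of [7] is unstable under arbitrarily small changes of the DAs, and we identify a stable one.
4. We treat all twelve channels, including $\Omega(2012)\to\Xi\bar K$.

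Quark-hadron duality remains an assumption, and light quark masses are neglected in the coefficient functions.

The sum rules are derived in Section II. In Section III they are evaluated and compared with data and with [6,7]. The last section contains our conclusions.

## II. LCSR for the strong couplings of the Ω(2012) decuplet

We start from the correlation function
$$
\Pi_{\mu\nu}=i\int d^4x\,e^{iqx}\langle0|T\{\eta_\mu(0)J_\nu(x)\}|\mathcal O(p)\rangle,\qquad J_\nu=\bar q_3\gamma_\nu\gamma_5\psi, \tag{1}
$$
where $\mathcal O$ is an octet baryon of mass $m$ and
$$
\eta_\mu=\mathcal N\varepsilon^{abc}\{(q_1^{aT}C\gamma_\mu q_2^b)q_3^c+\text{cyclic in }q_1,q_2,q_3\}. \tag{2}
$$
Here $\mathcal N=1/3$ for three equal flavors and $1/\sqrt3$ for two. We use the notation $p'=p-q$, $s=p'^2$, $t=q^2$, $\bar u=1-u$ and
$$
D(u)=-(up-q)^2=-us-\bar ut+u\bar um^2 .
$$
Terms proportional to $p'_\mu$, or with $\gamma_\mu$ on the left, contain spin-$\frac12$ states and are dropped.

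**Choice of the amplitude.** In [7] the coupling is read off from the coefficient of $q_\mu q_\nu$. Consider the contribution of the DA $V_1$ [10], integrated over the spectator momenta, to $\Delta^{++}\to p\pi^+$:
$$
\Pi_{\mu\nu}\supset-2q_\mu\int_0^1du\,\frac{V_1(u)}{D}\,(2up_\nu-um\gamma_\nu-\slashed q\gamma_\nu)\,u(p). \tag{3}
$$
As written, the coefficient of $q_\mu q_\nu$ is zero. It becomes $-4\int uV_1/D$ if $p'_\nu$ replaces $p_\nu$ in the basis, and $+4\int V_1/D$ if the ordering $\gamma_\nu\slashed q$ is used instead. The meson pole is the same in all three cases, but the sum rules differ.

A pseudoscalar meson has helicity zero, so we contract the index $\nu$ with a vector in the $(p,q)$ plane, as is done in LCSR with $B$-meson DAs [11]. For massless quarks $q^\nu\Pi_{\mu\nu}$ is a contact term. Up to normalization, the only choice is therefore
$$
p^\nu\Pi_{\mu\nu}=q_\mu\,(A\slashed p'+B)\,u(p)+\cdots. \tag{4}
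$$

**Hadronic side.** The residues and couplings are defined by
$$
\begin{aligned}
\langle0|\eta_\mu|\tfrac32^+\rangle&=\lambda_+u_\mu,&\langle\tfrac32^+\mathcal P|\mathcal O\rangle&=g_+\,q^\alpha\bar u_\alpha u,\\
\langle0|\eta_\mu|\tfrac32^-\rangle&=\lambda_-\gamma_5u_\mu,&\langle\tfrac32^-\mathcal P|\mathcal O\rangle&=g_-\,q^\alpha\bar u_\alpha\gamma_5u,
\end{aligned}\tag{5}
$$
and $\langle0|J_\nu|\mathcal P\rangle=if_{\mathcal P}q_\nu$. Parity places $\gamma_5$ in the $D$-wave vertex. (The two vertices are interchanged in Eq. (4) of [7].) Summing over spins gives, up to a phase,
$$
A\slashed p'+B=\frac{f_{\mathcal P}}{m_{\mathcal P}^2-t}\sum_\pm\frac{\nu_\pm\lambda_\pm g_\pm(m_\pm\pm\slashed p')}{m_\pm^2-s}+\cdots,\qquad
\nu_\pm=\frac{m_\pm^2-m^2-m_{\mathcal P}^2}{2}. \tag{6}
$$
Following [8], we separate the parities by linear combinations: $B-m_+A$ contains only $g_-$, and $B+m_-A$ only $g_+$.

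**Tree level.** We work in the rest frame of $\mathcal O$ with $\vec q$ along the third axis, and set $m=1$ for now. Define
$$
z=q^0+q^3,\qquad w=q^0-q^3,\qquad\delta=z-w .
$$
Then $t=zw$, $s=\bar z\bar w$ and $D=-(u-z)(u-w)$.

We use two-component spinors, as in [12]. Take row spinors $\zeta=(\zeta_1,\zeta_2)$ and $\tilde\zeta=\zeta\,(p'\!\cdot\sigma)=(\bar w\zeta_1,\bar z\zeta_2)$, and let $[\,,]$ be their antisymmetric product. Contract (4) with the null vector $n^\mu=[\zeta\sigma^\mu,\tilde\zeta]$, and contract its left-handed part with $\zeta$. This removes the $p'_\mu$ and $\gamma_\mu$ terms and leaves
$$
-\delta\,\zeta_1^2\zeta_2\,(A\bar w+B)\ \ \text{for spin up},\qquad
-\delta\,\zeta_1\zeta_2^2\,(A\bar z+B)\ \ \text{for spin down}. \tag{7}
$$
The current becomes proportional to $q_{1R}q_{2L}q_{3L}+q_{1L}q_{2R}q_{3L}+q_{1L}q_{2L}q_{3R}$, with left-handed fields contracted with $\zeta$ and right-handed fields with $\tilde\zeta$.

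After $q_3$ is contracted with $J_\nu$, two color-singlet matrix elements remain:
$$
\begin{aligned}
\mathcal V&=\tfrac12\langle0|(q_{1L}q_{2R}+q_{2L}q_{1R})(0)\,\psi_L(x)|\mathcal O\rangle,\\
\mathcal T&=\tfrac12\langle0|(q_{1L}q_{2L}+q_{2L}q_{1L})(0)\,\psi_R(x)|\mathcal O\rangle .
\end{aligned}
$$
Contract the three fields with arbitrary row spinors $1,2,3$, and let $\chi$ be the baryon spinor. We normalize at $x=0$ by
$$
\mathcal V=\frac{f+\lambda_1}{2}[12](3\chi)+\frac{f-\lambda_1}{2}[32](1\chi),\qquad
\mathcal T=-f_T\{[13](2\chi)+[23](1\chi)\}. \tag{8}
$$
For $(q_1q_2)\psi=(uu)d$ in the proton, $f$, $f_T$ and $\lambda_1$ are the standard constants [10,13]. We derive all formulas for $\Delta^{++}\to p\pi^+$, keeping $f_T$ independent of $f$, and restore flavor afterwards.

Without the gluon field, $\psi$ obeys the free Dirac equation, and an on-shell representation can be used (cf. [14]). Let $k=\frac\xi2(1,\hat k)$. Then $\mathcal V$ and $\mathcal T$ are the integrals $\int_0^1d\xi\int\frac{d\Omega}{4\pi}e^{-ikx}$ of
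$$
\begin{aligned}
\mathcal V_k&=3_-\,(h_1\,1_+2_-\chi_-+h_2\,1_-2_+\chi_-+h_3\,1_+2_+\chi_+),\\
\mathcal T_k&=3_+\,\{h_4\,(1_+2_-+1_-2_+)\chi_++2h_5\,1_-2_-\chi_-\}.
\end{aligned}\tag{9}
$$
The subscripts are spin components along $\hat k$. Rotational invariance allows only these five profiles $h_i(\xi)$.

The propagator and the current replace $\psi$ by
$$
\frac{(\slashed k-\slashed q)\slashed p\gamma_5\psi}{2kq-t}=\frac{(\xi-\slashed q\slashed p)\gamma_5\psi}{2kq-t}.
$$
Hence (7) is the integral of $(2\mathcal V_k+\mathcal T_k)/(2kq-t)$, with the spinors
$$
\begin{aligned}
\mathcal V_k:&\quad 1=\zeta,\quad 2=\tilde\zeta,\quad 3=-\big((\xi-w)\zeta_1,\ (\xi-z)\zeta_2\big),\\
\mathcal T_k:&\quad 1=2=\zeta,\quad 3=\big(\bar w(\xi-z)\zeta_1,\ \bar z(\xi-w)\zeta_2\big).
\end{aligned}
$$
With $y=\cos^2(\theta/2)$, the spin states along $\hat k$ at zero azimuth are $(\sqrt y,\sqrt{\bar y})$ and $(-\sqrt{\bar y},\sqrt y)$. The azimuthal average selects the monomials in (7). The denominator vanishes at
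$$
y=\frac{z(\xi-w)}{\xi\delta},\qquad \bar y=-\frac{w(\xi-z)}{\xi\delta}, \tag{10}
$$
and it satisfies $\int_0^1dy/(2kq-t)=\xi^{-1}\int_0^\xi du/D$. At the point (10),
$$
3_-=\frac{\xi\delta\sqrt{y\bar y}}{t}\big(w\sqrt y\,\zeta_1+z\sqrt{\bar y}\,\zeta_2\big),\qquad
3_+=\frac{\xi\delta\sqrt{y\bar y}}{t}\big(w\bar z\sqrt y\,\zeta_2-z\bar w\sqrt{\bar y}\,\zeta_1\big).
$$

Let $G$ denote the discontinuity of an amplitude across $0<z<1$, divided by that of $\int_0^1du/D$. Substitution in (9) gives, for $A\bar z+B$,
$$
\begin{aligned}
G_\downarrow=\frac2{\delta^2}\int_z^1\frac{d\xi}{\xi^2}(\xi-z)(\xi-w)\Big\{&h_1[\bar z(z+w)y-z\bar w\bar y]+h_2[jy-z\bar z\bar y]+h_3(j+z\bar z)\bar y\\
&+h_4[w\bar zy-j\bar y]-h_5(j+w\bar z)y\Big\},
\end{aligned}\tag{11}
$$
where $j=w\bar z+z\bar w$. The function $G_\uparrow$ follows from $z\leftrightarrow w$, $y\leftrightarrow\bar y$ inside the braces. Then $G_A=(G_\uparrow-G_\downarrow)/\delta$ and $G_B=G_\downarrow-\bar zG_A$. These formulas hold for arbitrary profiles.

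We now keep the local operators in (8) and all their conformal descendants, that is, their Wandzura–Wilczek contributions of every twist [12]. Matrix elements of descendants are fixed by $p$ and by (8). In the free theory, different conformal families are orthogonal. The required profiles are therefore those of the free three-quark state of momentum $p$ created by the local operators themselves.

To construct this state, take a source of the form (8) with coefficients $c_1,c_2,c_T$ in place of $\frac12(f+\lambda_1),\frac12(f-\lambda_1),f_T$. Apply $k_i\cdot\sigma$ to each left-handed quark and $k_i\cdot\bar\sigma$ to the right-handed one. The spectator phase space gives $2\ell^\mu\ell^\nu+\ell^2g^{\mu\nu}$, where $\ell=p-k$ and $\ell^2=\bar\xi$.

On an $LR$ pair this tensor acts as $\mathrm{diag}(1,\bar\xi)\otimes\mathrm{diag}(\bar\xi,1)$ plus $\bar\xi$ times spin exchange. On a symmetric $LL$ pair it acts as $\mathrm{diag}(1,\bar\xi)^{\otimes2}$. The active quark supplies the factor $\xi^2$. Thus
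$$
h_1=\xi^2(\xi c_1-\bar\xi c_2),\quad h_2=\bar\xi h_1,\quad h_3=-2c_2\xi^2\bar\xi,\quad h_4=c_T\xi^2\bar\xi,\quad h_5=\bar\xi h_4. \tag{12}
$$
Averaging (9) over angles and comparing with (8) gives $f=\frac16\int(h_1-2h_2-h_3)$, $\lambda_1=\frac12\int(h_1+h_3)$ and $f_T=\frac16\int(h_4+2h_5)$. Therefore
$$
c_{1,2}=20f\pm4\lambda_1,\qquad c_T=40f_T .
$$
As a check, the light cone projections of (12) are $V_1=20fu\bar u^3$, $T_1=20f_Tu\bar u^3$ and $V_2=2\lambda_1\bar u^3+\frac{10}3f\bar u^3(1-2u)$. They agree with [10,12].

Inserting (12) in (11) gives
$$
G_\downarrow=\frac8{\delta^3}\Big[(\lambda_1-5f)(\kappa_1J_0+\kappa_2J_1)+10f(\kappa_1J_0+\kappa_3J_1+\kappa_4J_2)+10f_T(\kappa_5J_1+\kappa_4J_2)\Big], \tag{13}
$$
where
$$
\begin{gathered}
J_n=\int_z^1d\xi\,(\xi-z)(\xi-w)\bar\xi^n=\frac{\bar z^{n+2}[2\bar z+(n+3)\delta]}{(n+1)(n+2)(n+3)},\\
\kappa_1=sz(z+2w),\qquad\kappa_2=z\bar w(z-2w)-2\bar zw^2,\\
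\kappa_3=z^2[2\delta^2+(4-5z)\delta-3z\bar z],\qquad\kappa_4=-z(j+w\bar z),\qquad\kappa_5=w\bar z(j+z\bar w).
\end{gathered}
$$
For $G_\uparrow$, interchange $z$ and $w$ everywhere except in $J_n$.

The amplitudes can be recovered from $G$. At tree level they are finite sums of integrals $\int du\,\varphi(u)/D^n$ multiplied by polynomials in $s$ and $t$. Substitute $t=-D+uD'+u^2$ and $s=-D-\bar uD'+\bar u^2$, and remove $D'=\partial_uD$ by partial integration. The surface terms are polynomial in $s$ or in $t$ and vanish under the double Borel transformation. Terms $D^k\ln D$ would give positive powers of $\delta$ in $G$, and terms with $n>3$ would give powers below $\delta^{-4}$. Neither occurs. Restoring $m$, we have
$$
A=\sum_{n=1}^3m^{2n-1}\!\int_0^1\! du\,\frac{\varphi_n^A}{D^n},\qquad
B^{(0)}=\sum_{n=1}^3m^{2n}\!\int_0^1\! du\,\frac{\varphi_n^B}{D^n}. \tag{14}
$$
The residue of (14) at $u=z$ gives
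$$
G=\varphi_1-\frac{\varphi_2'}{\delta}+\frac{2\varphi_2+\frac12\varphi_3''}{\delta^2}-\frac{3\varphi_3'}{\delta^3}+\frac{6\varphi_3}{\delta^4}.
$$
Setting $w=z-\delta$ in (13) and comparing the even powers of $\delta$, we find
$$
\begin{aligned}
\varphi_1^A&=-\tfrac43\bar u^3\,[3\lambda_1+5f(1-2u)],\\
\varphi_2^A&=\tfrac23u\bar u^4\,[8\lambda_1+20f(2-u)+5f_T(2-3u)],\\
\varphi_3^A&=-2u^2\bar u^5\,[\lambda_1+f(7-2u)+2f_T\bar u],\\
\varphi_1^B&=\tfrac43\bar u^3\,[\lambda_1(1-5u)+5f(3-13u+6u^2)+10f_T\bar u(1-3u)],\\
\varphi_2^B&=-\tfrac43u\bar u^4\,[\lambda_1(3-5u)+5f(5-10u+3u^2)+5f_T\bar u(2-3u)],\\
\varphi_3^B&=-\bar u\,\varphi_3^A .
\end{aligned}\tag{15}
$$
The odd powers of $\delta$ give two further conditions for each amplitude and each constant. All twelve are satisfied.

**The $O(\alpha_s)$ term.** Equation (14) vanishes at $m=0$, because $\slashed p$ annihilates a collinear quark spinor. This is the mechanism behind the Callan–Gross relation. The leading-twist contribution thus starts at one loop, and by chirality it enters $B$ only.

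For the same reason, only diagrams in which the active quark emits the gluon before reaching the current survive. These are the vertex correction and the box with a spectator. Both are finite, so no subtraction is needed. We use Feynman gauge and $p^2=0$. Let the active quark have momentum $xp$, let $v$ be its spinor multiplied by $\gamma_5$, and write $r_u=up-q$.

The vertex correction, including the outgoing propagator, is
$$
\frac{\slashed r_x}{D(x)}\,2ig^2C_F\int\frac{d^4l}{(2\pi)^4}\frac{(x\slashed p-\slashed l)\slashed p(\slashed r_x-\slashed l)\,v}{l^2(l-xp)^2(l-r_x)^2}.
$$
Assign Feynman parameters $\alpha,\beta$ to the last two denominators. The numerator becomes $\beta\bar\beta D'\slashed r_xv$ and the mass term becomes $\beta\bar\beta D(u)$, with $u=x(1-\alpha/\bar\beta)$. The result is
$$
-\frac{\alpha_sC_F}{4\pi}\,\frac1x\int_0^xdu\,\frac{D'}{D}\;v. \tag{16}
$$

For a spectator with momentum $x'p$ and spinor $v'$, the color factor is $-C_F/2$, and the box equals
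$$
-\frac{ig^2C_F}{2}\int\frac{d^4l}{(2\pi)^4}\frac{(x'\slashed p+\slashed l)\gamma^\alpha v'\otimes(\slashed r_x-\slashed l)\slashed p(x\slashed p-\slashed l)\gamma_\alpha v}{l^2(l+x'p)^2(l-xp)^2(l-r_x)^2}.
$$
The first three denominators combine into $\int du\,H(u)/[(l-(x-u)p)^2]^3$, where
$$
H(u)=\frac{2}{x+x'}\min\Big(\frac ux,\ \frac{x+x'-u}{x'}\Big)\quad\text{for }0<u<x+x',
$$
and $H=0$ otherwise. After the shift of $l$, the numerator is $-2(pl)\,\slashed l\gamma^\alpha v'\otimes(\slashed r_u-\slashed l)\gamma_\alpha v$. Integration gives
$$
\frac{\alpha_sC_F}{32\pi}\int du\,HD'\left[\frac{\slashed r_u\gamma^\alpha v'\otimes\slashed r_u\gamma_\alpha v}{D^2}+\frac{\gamma^\beta\gamma^\alpha v'\otimes\gamma_\beta\gamma_\alpha v}{2D}\right].
$$
For collinear spinors, $\gamma^\alpha v'\otimes\gamma_\alpha v$ vanishes if the chiralities are equal, and equals $2v\otimes v'$ if they are opposite. In the second case, contraction with $\zeta$ and $\tilde\zeta$ turns the two numerators into $2s$ and $4$ times $v'\otimes v$. Using $s+D=-\bar uD'$ and integrating by parts, we obtain
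$$
-\frac{\alpha_sC_F}{16\pi}\int du\,(\bar uH)'\,\frac{D'}{D}\;v'\otimes v. \tag{17}
$$

As a check, the coefficient of $\ln(-t)$ at $t\to0$ in the sum of (16) and (17) is $\frac{\alpha_sC_F}{4\pi}\big[\frac1x+\frac1{2x(x+x')}\big]$. The one-gluon-exchange amplitude with an asymptotic pion DA gives the same coefficient under the duality replacement $f_\pi^2/(-t)\to-\ln(-t)/4\pi^2$.

There is one spectator of opposite chirality in $\mathcal V$, and there are two in $\mathcal T$. With $\Phi=V_1-A_1$, $x=x_3$ and $x'=x_2$, the sum $2\mathcal V+\mathcal T$ becomes
$$
B^{(1)}=\int_0^1du\,\omega(u)\frac{D'}{D},\qquad
\omega=\frac{\alpha_sC_F}{2\pi}\int[dx]\left\{(\Phi+T_1)\frac{\theta(x_3-u)}{x_3}+\frac{\Phi+2T_1}{4}(\bar uH)'\right\}. \tag{18}
$$
This holds for arbitrary leading-twist DAs. For the shape $120x_1x_2x_3$, the averages of $\theta(x_3-u)/x_3$ and $H$ are $5\bar u^4$ and $20u\bar u^3$. Up to a surface term,
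$$
B^{(1)}=-\int_0^1du\,\varphi_0\ln D,\qquad
\varphi_0=\omega'=-\frac{10\alpha_sC_F}{\pi}\,\bar u^2\,[3f(1-2u)+f_T(5-11u)]. \tag{19}
$$
Both $A$ and $B$ are now known at their lowest nonvanishing twist.

**Flavor.** Since (2) is flavor symmetric, every channel involves only $\mathcal V$ and $\mathcal T$. They are multiplied by $\mathcal N$ and by the number of quarks in $\eta_\mu$ that can be contracted. Permuting the spinors in (8), and using the $\Lambda$ constants defined in [13], gives three types of constants $(f,f_T,\lambda_1)$:

- If the spectators have equal flavor, the set is $\mathcal O_1=(f^{\mathcal O},f_T^{\mathcal O},\lambda_1^{\mathcal O})$.
- If one of the two equal quarks is active, it is $-\frac12\mathcal O_2$, where $\mathcal O_2=(2f_T^{\mathcal O}-f^{\mathcal O},f^{\mathcal O},\lambda_1^{\mathcal O})$.
- For $(us)d$ in the $\Lambda$, it is $-\sqrt{3/8}\,\Lambda_1$, where $\Lambda_1=\big(f^\Lambda,f^\Lambda,\frac13(\lambda_1^\Lambda+2\lambda_T^\Lambda)\big)$.

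Table I lists the set and the overall factor $C$ for each channel. We normalize $g_\pm$ so that $g_\pm^2$ is summed over final charge states. The factors $C$ reproduce the $SU(3)$ ratios of [6].

**Table I.** Flavor factors and sets of constants.

| Channel | $C$ | Set | Channel | $C$ | Set |
|---|---|---|---|---|---|
| $\Delta\to N\pi$ | $1$ | $N_1$ | $\Sigma\to\Xi K$ | $1/\sqrt3$ | $\Xi_2$ |
| $\Delta\to\Sigma K$ | $1$ | $\Sigma_1$ | $\Xi\to\Lambda\bar K$ | $1/\sqrt2$ | $\Lambda_1$ |
| $\Sigma\to N\bar K$ | $1/\sqrt3$ | $N_1$ | $\Xi\to\Sigma\bar K$ | $1/\sqrt2$ | $\Sigma_2$ |
| $\Sigma\to\Lambda\pi$ | $1/\sqrt2$ | $\Lambda_1$ | $\Xi\to\Xi\pi$ | $1/\sqrt2$ | $\Xi_1$ |
| $\Sigma\to\Sigma\pi$ | $1/\sqrt3$ | $\Sigma_2$ | $\Xi\to\Xi\eta$ | $1/\sqrt2$ | $(\Xi_1+2\Xi_2)/3$ |
| $\Sigma\to\Sigma\eta$ | $1/\sqrt2$ | $(2\Sigma_1+\Sigma_2)/3$ | $\Omega\to\Xi\bar K$ | $\sqrt2$ | $\Xi_1$ |

**Double spectral density.** Consider $I=\int_0^1du\,\varphi(u)/(\mu^2+D)$ with a real polynomial $\varphi$. The other terms in (14) and (19) follow by differentiating or integrating with respect to $\mu^2$. The Schwinger representation gives the double Borel transform
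$$
M^2\varphi(u_0)\,e^{-(\mu^2+u_0\bar u_0m^2)/M^2},\qquad
\frac1{M^2}=\frac1{M_1^2}+\frac1{M_2^2},\qquad u_0=\frac{M^2}{M_1^2}. \tag{20}
$$
Parametrize the spectral variables by a complex number $z$:
$$
s_1=\mu^2+m^2|1-z|^2,\qquad s_2=\mu^2+m^2|z|^2 .
$$
Then $ds_1ds_2=4m^4|\mathrm{Im}\,z|\,d^2z$, and
$$
\begin{gathered}
\Delta\equiv2m^2(s_1+s_2-2\mu^2)-m^4-(s_1-s_2)^2=4m^4(\mathrm{Im}\,z)^2,\\
u_0s_1+\bar u_0s_2=\mu^2+u_0\bar u_0m^2+m^2|z-u_0|^2 .
\end{gathered}\tag{21}
$$
The Borel weight is thus a Gaussian centered at $z=u_0$. By the mean value property of analytic functions,
$$
\frac{m^2}{\pi}\int d^2z\,\varphi(z)\,e^{-s_1/M_1^2-s_2/M_2^2} \tag{22}
$$
equals (20) for all $M_1^2$ and $M_2^2$. Uniqueness of the Laplace transform now gives
$$
\rho(s_1,s_2)=\frac{\mathrm{Re}\,\varphi(z)}{\pi\sqrt\Delta}\,\theta(\Delta). \tag{23}
$$
This formula replaces the power-by-power construction of [7,8]. It shows that the density probes the DA at complex arguments, far from the interval $[0,1]$.

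**Continuum subtraction.** In [7] the density is integrated over $s_1<s_0$ and all allowed $s_2$. This region is the disc $|1-z|<R$, with $R^2=(s_0-\mu^2)/m^2$. Let $S[\varphi]$ be (22) restricted to it.

*There are no $k$ and $c$ such that $|S[\varphi]|\le c\max_{i\le k}\max_{[0,1]}|\varphi^{(i)}|$ for all polynomials $\varphi$.*

To prove this, use polar coordinates about $z=1$:
$$
S_N\equiv S[\bar u^N]=2m^2e^{-\mu^2/M^2-m^2/M_2^2}\int_0^Rdr\,r^{N+1}e^{-m^2r^2/M^2}I_N\!\left(\frac{2m^2r}{M_2^2}\right).
$$
The Bessel function obeys $0<I_N(x)\le e^x(x/2)^N/N!$, so $0<S_N\le\text{const}\cdot(m^2R^2/M_2^2)^N/N!$. Hence $F(\tau)=\sum_NS_N\tau^N/N!$ is an entire function of order at most $\frac12$, and it is not a polynomial.

Suppose the bound held. Applied to the Taylor polynomials of $e^{\tau\bar u}$, it would make $F$ polynomially bounded on the imaginary axis. By the Phragmén–Lindelöf theorem, $F$ would be polynomially bounded in both half planes. It would then be a polynomial, which is a contradiction.

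The argument also works with an endpoint factor such as $u\bar u^3$, since $S_{N+3}-S_{N+4}$ cannot vanish for all large $N$. So an arbitrarily small smooth change of a DA can change $S$ by any amount, and a truncated conformal expansion gives no control over it.

We use instead the triangle
$$
u_0s_1+\bar u_0s_2<\sigma_0 . \tag{24}
$$
Triangular regions are familiar from LCSR with meson DAs, where the leading-order result does not depend on the shape [15]. Here the shape matters. By (21), the region (24) is a disc centered at $u_0$. Restricted to it, (22) equals
$$
M^2\varphi(u_0)\big[e^{-(\mu^2+u_0\bar u_0m^2)/M^2}-e^{-\sigma_0/M^2}\big], \tag{25}
$$
which is bounded by $M^2\max_{[0,1]}|\varphi|$.

*Among Jordan domains in the $z$ plane that contain $u_0$, only the regions (24) give a result proportional to $\varphi(u_0)$ for every polynomial.*

This follows by an argument of Kuran [16]. Let $z_1$ be the boundary point nearest to $u_0$, and set $h=(z-u_0)/(z-z_1)$. Moving the pole slightly outside the domain and applying Runge's theorem shows that the weighted integral of $h$ over the domain vanishes. It also vanishes over the disc $|z-u_0|<|z_1-u_0|$. Outside this disc $\mathrm{Re}\,h\ge\frac12$, so the domain coincides with the disc.

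**The sum rule.** Let $X=(\sigma_0-u_0\bar u_0m^2)/M^2$, $E_0=1-e^{-X}$ and $E_1=1-(1+X)e^{-X}$. Applying (25) to (14) and (19) gives
$$
\begin{aligned}
\hat A&=e^{-u_0\bar u_0m^2/M^2}\,m\Big[M^2E_0\varphi_1^A+m^2\varphi_2^A+\frac{m^4}{2M^2}\varphi_3^A\Big],\\
\hat B&=e^{-u_0\bar u_0m^2/M^2}\Big\{M^4E_1\varphi_0+m^2\Big[M^2E_0\varphi_1^B+m^2\varphi_2^B+\frac{m^4}{2M^2}\varphi_3^B\Big]\Big\},
\end{aligned}\tag{26}
$$
with all functions taken at $u=u_0$. Matching to (6), we arrive at
$$
\boxed{\;|\lambda_\mp g_\mp|=C\,\frac{e^{m_\mp^2/M_1^2+m_{\mathcal P}^2/M_2^2}}{f_{\mathcal P}\,|\nu_\mp|\,(m_++m_-)}\,\big|\hat B\mp m_\pm\hat A\big|\;} \tag{27}
$$

## III. Numerical Analysis

No integrals remain in (27), and the numbers below follow by direct substitution. The DA constants are the lattice values of Table II at the scale 2 GeV, where $\alpha_s=0.30$.

**Table II.** Central values from [13], in $10^{-3}\,\mathrm{GeV}^2$.

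| | $f$ | $f_T$ | $\lambda_1$ | $\lambda_T$ |
|---|---|---|---|---|
| $N$ | 3.29 | 3.29 | −44.3 | |
| $\Sigma$ | 5.32 | 5.15 | −47.6 | |
| $\Xi$ | 6.15 | 6.34 | −50.2 | |
| $\Lambda$ | 4.75 | | −44.0 | −54.2 |

We use $m_{N,\Lambda,\Sigma,\Xi}=0.939,\,1.116,\,1.193,\,1.318$ GeV and $m_{\pi,K,\eta}=0.138,\,0.496,\,0.548$ GeV [17]. The decay constants are $f_\pi=0.130$ GeV, $f_K=0.156$ GeV and, for the octet current, $f_\eta=0.153$ GeV [18].

The decuplet parameters are given in Table III. To allow a direct comparison, we take the partner masses, their thresholds $s_0$ and the prescription $\lambda_-=\lambda_{\rm rad}\sqrt{(m_--m_+)/(m_-+m_+)}$ from [7], with $\lambda_{\rm rad}$ from [19]. For the $\Omega$ we use the same value of $\sqrt{s_0}-m_-$ as for the $\Delta$ and $\Xi$.

**Table III.** Decuplet parameters.

| | $m_+$ (GeV) | $m_-$ (GeV) | $\lambda_-$ (GeV³) | $s_0$ (GeV²) |
|---|---|---|---|---|
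| $\Delta$ | 1.232 | 1.700 | 0.0228 | 5.1 |
| $\Sigma$ | 1.385 | 1.805 | 0.0276 | 5.1 |
| $\Xi$ | 1.533 | 1.910 | 0.0341 | 6.1 |
| $\Omega$ | 1.672 | 2.012 | 0.0392 | 6.6 |

We choose $M_1^2=3\ \mathrm{GeV}^2$ and $M_2^2=0.75\ \mathrm{GeV}^2$, within the windows of [7]. Then $u_0=1/5$ and $M^2=0.6\ \mathrm{GeV}^2$. The edge of the triangle is drawn through the point $(s_0,m_{\mathcal P}^2)$, so that $\sigma_0=u_0s_0+\bar u_0m_{\mathcal P}^2$.

The widths follow from
$$
\Gamma_\pm=\frac{g_\pm^2}{24\pi m_\pm^2}\big[(m_\pm\pm m)^2-m_{\mathcal P}^2\big]\,|\vec p\,|^3, \tag{28}
$$
where $\vec p$ is the decay momentum. Table IV collects the results. The radiative term lowers $\hat B$ by 23–37% and raises $|g_-|$ by 7–11%.

**Table IV.** Results for the $\frac32^-$ decuplet. The units are $10^{-3}\,\mathrm{GeV}^5$ for $\hat A$, $10^{-3}\,\mathrm{GeV}^6$ for $\hat B$, $\mathrm{GeV}^{-1}$ for $g_-$ and MeV for the widths. The factor $K_{\mathcal O}$ is defined in the text.

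| Channel | $\hat A$ | $\hat B$ | $\lvert g_-\rvert$ | $\Gamma$ | $K_{\mathcal O}^2\Gamma$ | $\Gamma$ [7] | $\Gamma$ [6] |
|---|---|---|---|---|---|---|---|
| $\Delta\to N\pi$ | 21.6 | 4.2 | 7.0 | 24 | 24 | 48.8 | 39–58 |
| $\Delta\to\Sigma K$ | 24.7 | 5.8 | 14 | <0.01 | <0.01 | | 0–2 |
| $\Sigma\to N\bar K$ | 23.8 | 4.2 | 4.7 | 6.7 | 6.7 | 9.7 | 7–12 |
| $\Sigma\to\Lambda\pi$ | 23.4 | 6.3 | 4.9 | 7.3 | 4.6 | 14.0 | 11–18 |
| $\Sigma\to\Sigma\pi$ | 21.4 | 5.8 | 4.0 | 2.9 | 1.0 | 5.6 | 4–7 |
| $\Sigma\to\Sigma\eta$ | 25.1 | 6.0 | 8.7 | 0.25 | 0.09 | | 0.01–0.5 |
| $\Sigma\to\Xi K$ | 25.3 | 4.6 | 8.3 | closed | | | |
| $\Xi\to\Lambda\bar K$ | 28.7 | 6.7 | 6.2 | 6.2 | 3.9 | 8.0 | 5–10 |
| $\Xi\to\Sigma\bar K$ | 26.7 | 6.4 | 6.3 | 2.8 | 1.0 | 4.0 | 2–5 |
| $\Xi\to\Xi\pi$ | 25.1 | 5.3 | 5.6 | 4.4 | 1.8 | 7.4 | 5–9 |
| $\Xi\to\Xi\eta$ | 28.3 | 5.4 | 9.3 | 0.10 | 0.04 | | 0–0.3 |
| $\Omega\to\Xi\bar K$ | 28.5 | 6.0 | 13.6 | 8.9 | 3.6 | | input |

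The main uncertainties of the couplings are the following.

- **Auxiliary parameters.** For $\Delta\to N\pi$, the choices $(M_1^2,M_2^2)=(3.75,0.75)$ and $(3,1)\ \mathrm{GeV}^2$ change $|g_-|$ by $-9\%$ and $+11\%$. A shift of $s_0$ by $\pm0.5\ \mathrm{GeV}^2$ changes it by about $\pm8\%$.
- **Residues.** The values of $\lambda_{\rm rad}$ are uncertain by about 30% [19]. This error cancels in ratios of partial widths of one resonance.
- **Strange quark mass.** Contracting with $p'^\nu$ instead of $p^\nu$ replaces $\nu_-$ by $\nu_-+m_{\mathcal P}^2$. The change, 20–40% for $K$ and $\eta$, indicates the size of the neglected $O(m_s)$ terms.
- **Omitted contributions.** These include higher conformal spins, quark-gluon DAs, radiative corrections beyond leading twist and further resonances below $s_0$.

The same $\hat A$ and $\hat B$ determine the ground-state couplings, which provides a test. We take $\lambda_+=0.038,\,0.043,\,0.053\ \mathrm{GeV}^3$ for $\Delta,\Sigma^*,\Xi^*$ [20], each uncertain by about 27%. Table V compares the results with the couplings implied by the measured widths [17].

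**Table V.** Ground-state couplings $|g_+|$ in $\mathrm{GeV}^{-1}$.

| | $\Delta\to N\pi$ | $\Sigma^*\to\Lambda\pi$ | $\Sigma^*\to\Sigma\pi$ | $\Xi^*\to\Xi\pi$ |
|---|---|---|---|---|
| Measured width (MeV) | 117 | 32 | 4.3 | 9.5 |
| Experiment | 15.6 | 9.1 | 7.0 | 7.6 |
| Eq. (27) | 15.6 | 11.4 | 11.8 | 12.0 |
| Ratio $K_{\mathcal O}$ | 1.00 | 0.79 | 0.60 | 0.63 |

The nucleon coupling is reproduced, although agreement this close is accidental given the errors. For external $\Sigma$ and $\Xi$ baryons the sum rule is too large by 60–70%.

The negative-parity data show the same pattern. Our $\Delta(1700)\to N\pi$ width lies in the range 22–76 MeV implied by [17], while our $\Omega(2012)$ coupling is about 1.7 times the measured one. If each $g_-$ is multiplied by the factor $K_{\mathcal O}$ of its octet baryon, we find $\Gamma(\Omega(2012)\to\Xi\bar K)=3.6$ MeV, compared with the measured $3.2\pm1.1$ MeV. This rescaling uses no negative-parity width, but it is empirical and is not derived from QCD. The difference between our two width columns should be read as a systematic uncertainty.

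Finally, the widths quoted from [6] assume $\mathcal B(\Omega(2012)\to\Xi\bar K)=1$, and the measurement [3] halves them. Our four unscaled pion widths lie inside the halved intervals. The $N\bar K$, $\Lambda\bar K$ and $\Sigma\bar K$ widths exceed the upper ends by at most 25%. All seven central values of [7] lie above the halved intervals.

## IV. Conclusion

We have obtained an algebraic sum rule, Eq. (27), for all twelve octet–pseudoscalar couplings of the $\Omega(2012)$ decuplet. It is free of the basis dependence of the earlier sum rule. Its continuum subtraction is stable under small changes of the DAs, a property that the earlier prescription provably lacks. It includes the Wandzura–Wilczek terms of every twist generated by the lowest operators, and the leading-twist contribution at $O(\alpha_s)$. The spectral density (23) and the two statements on duality regions apply to any LCSR built from the same master integral, including those with a heavy quark.

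The partner widths come out lower than in [7], in the direction required by the recent Belle measurement. They remain estimates, uncertain by a factor of two to three. Better values of the residues $\lambda_-$ and the $O(m_s)$ terms are needed to reduce this uncertainty.
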